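\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts,latexsym,hyperref,enumerate}

\def\F{{\mathbb F}}
\def\PG{\mbox{\rm PG}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{The Hermitian polar spaces $H(n,q^2)$, $n \geq 5$, $q>2$, have no hyperovals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the existence problem for hyperovals of the finite Hermitian polar spaces of rank at least 3. We prove that $H(n,q^2)$, $n \geq 5$, has no hyperoval if $q>2$. Together with Pasechnik's results for $q=2$, this shows that $H(5,4)$ is the only one of these spaces that has hyperovals. The proof attaches an algebraic curve on the Hermitian surface to each point outside a hyperoval, and derives a congruence from the geometry of that curve.
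\end{abstract}

\medskip \noindent \textbf{Keywords}: hyperoval, Hermitian polar space, locally polar space, Hermitian surface, Frobenius nonclassical curve\\
\textbf{MSC2020}: 51A50, 51E21, 14G15

\section{Introduction} \label{sec1}

A nonempty set of points in a point-line geometry is called a {\em hyperoval} when every line that meets it does so in exactly two points. For polar spaces the notion goes back to Buekenhout and Hubaut \cite{BH}. They showed that a hyperoval of a polar space of rank at least 3 carries a locally polar space, in particular an extended generalized quadrangle when the rank is 3. This raises the question of which polar spaces have hyperovals.

In rank 2 there are many examples, also in the Hermitian case, see e.g.\ \cite{CKM}. In higher rank they are scarce as soon as lines have more than three points. Pasechnik \cite{Pas} determined them over $\F_4$ with the aid of a computer. He found two hyperovals in $Q^+(5,4)$ and two in $H(5,4)$, the latter of sizes 126 and 162, and he showed that $H(6,4)$ has none. These hyperovals were studied further in \cite{DB1,CM,Pas2}, and \cite{DB1} also gives bounds for the size of a hyperoval over an arbitrary finite field. De Bruyn \cite{DB2} then showed that the two examples in $Q^+(5,4)$ belong to an infinite family of hyperovals of $Q^+(5,q)$, $q$ even. It is natural to ask whether $H(5,q^2)$ has such a family as well. To our knowledge, existence in $H(5,q^2)$ had not been decided for any even $q>2$.

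Our main result, Theorem \ref{main}, settles the Hermitian case completely: {\em $H(n,q^2)$, $n \geq 5$, has a hyperoval if and only if $n=5$ and $q=2$}. The proof for $q>2$ uses no computer. The other families of polar spaces are not considered here.

In Section \ref{sec2} we show that a point outside a hyperoval of $H(5,q^2)$ determines a so-called split function on the residual quadrangle $H(3,q^2)$. After some preparations in Section \ref{sec3}, we prove in Section \ref{sec4} that a split function is induced by a form of degree $q^2$, and so defines a curve on the Hermitian surface. In Sections \ref{sec5} and \ref{sec6} we use this curve to show that the support of a split function has size divisible by $q$ if $q \geq 4$ is even. A double count in Section \ref{sec7} then gives the main result.

Several of our tools adapt known ideas. Lemma \ref{plane} is a variant of the fact that o-polynomials have only terms of even degree \cite{SB}. Comparing a degree with the orders of vanishing at rational points is the method of St\"ohr and Voloch \cite{SV}, and the curves we meet are Frobenius nonclassical in the sense of \cite{SV,HV}. Lemma \ref{order} is a higher order version of the tangency formula for foliations \cite{Br}, on a blow-up that occurs in the theory of Deligne--Lusztig surfaces \cite{Ro}.

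We refer to \cite{HT,PT} for polar spaces and to \cite{Ha} for intersection theory on surfaces. We will often use that, on a complete intersection of positive dimension in projective space, every section of $\mathcal{O}(n)$ is the restriction of a form of degree $n$ \cite[Exercise III.5.5]{Ha}.

Until Section \ref{sec7}, {\em $q \geq 4$ is a power of $2$}, and we put
\[ s:=q^2, \qquad \nu:=q^2-q+1, \qquad a:=q/2-1. \]

\section{Split functions on $H(3,q^2)$} \label{sec2}

\begin{lemma} \label{plane}
Let $\mathcal{H}$ be a hyperoval of $\PG(2,s)$ and let $\langle x \rangle$ be a point outside $\mathcal{H}$. For $y \in \F_s^3 \setminus \langle x \rangle$, let $\delta(y)$ be the sum of all $c \in \F_s$ for which $\langle y+cx \rangle \in \mathcal{H}$. Then $\delta(y) \neq 0$ if and only if the line $\langle x,y \rangle$ meets $\mathcal{H}$. Moreover, $\delta$ is the square of a product of $s/2$ mutually nonproportional linear forms on $\F_s^3/\langle x \rangle$.
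\end{lemma}
\begin{proof}
The sum has no terms or two distinct terms. This proves the first claim and shows that $\delta(y)$ depends only on $y$ modulo $x$. Clearly $\delta$ is homogeneous of degree 1.

Choose coordinates such that $x=(0,0,1)$ and the line $x_0=0$ misses $\mathcal{H}$. Let $(1,\tau_i,c_i)$ be the points of $\mathcal{H}$. Then $\delta(0,1)=0$ and
\[ \delta(1,\tau)=\sum_i c_i \big( 1+(\tau+\tau_i)^{s-1} \big). \]
So $\delta$ is induced by a binary form of degree $s$. For odd $j \leq s-1$, the coefficient of $\tau^j$ is $\sum_i c_i\tau_i^{m}$, where $m=s-1-j$ is even. For each $\lambda \in \F_s$, the numbers $\tau_i+\lambda c_i$ take every value an even number of times, and so $\sum_i (\tau_i+\lambda c_i)^{m+1}=0$. This polynomial in $\lambda$ has degree less than $s$, so all its coefficients vanish. The coefficient of $\lambda$ is $\sum_i c_i\tau_i^m$. Hence $\delta$ is the square of a nonzero form of degree $s/2$. This form vanishes on the $s/2$ external lines through $x$, and the lemma follows.
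\end{proof}

\medskip \noindent A {\em split function} is an $\F_s$-valued function $\delta$ on the isotropic vectors of $H(3,s)$ whose restriction to each line of $H(3,s)$ is either zero or the square of a product of $s/2$ mutually nonproportional $\F_s$-linear forms. Lines of the first kind are called {\em null}. The {\em support} of $\delta$ is the set of points where $\delta \neq 0$.

Nonzero split functions exist. For instance, take $s/2$ planes through a tangent line of $H(3,s)$, one of which is the tangent plane, and square the product of their equations.

\section{The Hermitian surface and its blow-up} \label{sec3}

\subsection{Notation and basic properties}

We work over an algebraic closure $k$ of $\F_s$. The word {\em rational} means defined over $\F_s$, and $Fx:=(x_0^s,x_1^s,x_2^s,x_3^s)$. Put
\[ \beta(x,y):=x_0y_3^q+x_3y_0^q+x_1y_2^q+x_2y_1^q, \quad h(x):=\beta(x,x), \quad h_1(x):=\beta(x,Fx). \]
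Note that $\beta(x,y)^q=\beta(Fy,x)$. The smooth surface $X:h=0$ has degree $q+1$. If $\Pi$ is the class of a plane section, then its canonical class is $(q-3)\Pi$. The tangent plane at $x \in X$ is $T_x: \beta(\cdot,x)=0$. It contains $Fx$, and
\begin{equation} \label{eq1}
h(x+tFx)=t^q h_1(x) \qquad (x \in X).
\end{equation}
If $x$ is not rational, we put $L_x:=\langle x,Fx \rangle$.

The rational points of $X$ are the points of $H(3,s)$. The lines on $X$ are the $(q+1)(q^3+1)$ lines of $H(3,s)$, which we call {\em generators}. We denote their union by $Y$. A rational plane is either tangent, and meets $X$ in $q+1$ concurrent generators, or it meets $X$ in a smooth {\em Hermitian curve} with $q^3+1$ rational points.

On the affine chart $x=(1,u,v,z)$, the surface has equation $z+z^q=uv^q+u^qv$, and $u,v$ are \'etale coordinates. The part of $X$ outside the chart lies in $Y$. A unitary change of coordinates moves any given rational point to the origin. The generators through the origin are given by $z=uv^q+u^qv=0$.

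\begin{lemma} \label{Y}
The divisor of $h_1$ on $X$ is the reduced curve $Y$. If $x \in X \setminus Y$, then $x$, $Fx$ and $F^2x$ span a plane.
\end{lemma}
\begin{proof}
The form $h_1$ has degree $q^3+1$ and vanishes on every generator. It is not zero on $X$, since its expansion at the origin starts with $uv^q+u^qv$. Comparing degrees gives the first claim. If $x \notin Y$, then $Fx$ and $F^2x$ are distinct points of $T_{Fx}$, whereas $x \notin T_{Fx}$ because $h_1(x) \neq 0$.
\end{proof}

\subsection{The order of a curve}

Let $\widetilde X$ be the blow-up of $X$ at all its rational points, with exceptional divisor $E$. A tilde denotes the strict transform. The points of $\widetilde X$ are the pairs $(x,L)$ where $x \in X$ and $L \subseteq T_x$ is a line containing $x$ and $Fx$. Up to permutations of the coordinates that preserve $h$, the surface $\widetilde X$ is covered by the chart
\[ z+z^q=uv^q+u^qv, \qquad v^s+v=w(u^s+u), \]
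on which $u,w$ are \'etale coordinates. Here $L=\langle x,d \rangle$, where
\begin{equation} \label{eq2}
d=(0,1,w,v^q+u^qw), \qquad x+Fx=(u^s+u)d.
\end{equation}

Modulo $t^q$, the pair $(x+td,L)$ again satisfies the equations of $\widetilde X$. We call it the {\em arc} through $(x,L)$. In coordinates it is $(u+t,w)$, so a function $f$ restricts to $\sum_{j<q} (\partial^{[j]} f) t^j$ on it, where $\partial^{[j]}$ is the $j$-th Hasse derivative with respect to $u$. Up to reparametrization, the arc does not depend on the chart. The tangent directions of the arcs form the line bundle $\mathrm{Hom}(x,L/x)$. By (\ref{eq2}), $Fx$ is a section of its twist by $\mathcal{O}(s-1)$ with zero divisor $E$. So the dual of this line bundle has class
\[ \mathcal{K}:=(s-1)\Pi-E. \]

An effective divisor on $\widetilde X$ with local equation $f$ is called {\em invariant} if $f$ divides $\partial^{[j]}f$ whenever $0<j<q$. Now let $C \subseteq X$ be an irreducible curve and let $f$ be a local equation of $\widetilde C$. The {\em order} $o(C)$ is the least $j$ with $0<j<q$ for which $f$ does not divide $\partial^{[j]}f$, and it is $q$ if there is no such $j$. Thus $o(C)$ is the length of the intersection of $\widetilde C$ with the arc through a general point of $\widetilde C$. If $o(C) \geq q/2$, then $2\widetilde C$ is invariant. Generators and Hermitian curves have order $q$, since a rational subspace through a nonrational point $x$ contains $L_x$.

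\begin{lemma} \label{order}
The order $j=o(C)$ is a power of $2$. If $j<q$, then $\widetilde C^2+j\, \mathcal{K} \cdot \widetilde C \geq 0$.
\end{lemma}
\begin{proof}
If $j$ is not a power of 2, choose $0<i<j$ with $\binom{j}{i}$ odd. Then $\partial^{[j]}f=\partial^{[i]}\partial^{[j-i]}f$ is divisible by $f$ by the Leibniz rule, a contradiction. If $j<q$, then $\partial^{[j]}f$ is the leading coefficient of $f$ along the arcs through the points of $\widetilde C$. It is therefore a nonzero section of $\mathcal{O}(\widetilde C+j\mathcal{K})$ on $\widetilde C$.
\end{proof}

\begin{lemma} \label{divq}
Let $\Lambda$ be a generator or a Hermitian curve, and let $\Delta$ be an invariant divisor not containing $\widetilde\Lambda$. Then all local intersection numbers of $\Delta$ and $\widetilde\Lambda$ are multiples of $q$.
\end{lemma}
\begin{proof}
The curve $\widetilde\Lambda$ is smooth and invariant. So the operators $\partial^{[j]}$, $j<q$, act on its local ring at a point $P$, as the Hasse derivatives for the local parameter $u-u(P)$. Suppose a local equation of $\Delta$ vanishes to order $m$ on $\widetilde\Lambda$ at $P$. As it divides its derivatives, $\binom{m}{j}$ is even for $0<j<q$. Hence $q \mid m$.
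\end{proof}

\section{The curve associated with a split function} \label{sec4}

In Sections \ref{sec4}--\ref{sec6}, $\delta$ is a nonzero split function and $Z$ is the set of points of $H(3,s)$ where $\delta$ vanishes. For a generator $\ell$, let $\delta_\ell$ be the form of degree $s$ on $\ell$ that induces $\delta$. It is a square.

\begin{proposition} \label{form}
There is a rational form $G$ of degree $s$ whose restriction to every generator $\ell$ is $\delta_\ell$.
\end{proposition}
\begin{proof}
The Klein correspondence maps the generators to the points of a quadric $Q^-(5,q)$ in a Baer subgeometry, and the pencils of generators to its lines \cite[3.2.3]{PT}. Choose the Pl\"ucker vectors $p_\ell$ of the generators in the corresponding $\F_q$-subspace of $\bigwedge^2 \F_s^4$. Fix a rational vector $y$ for each rational point. Then $T_y$ has a basis $y,d_1,d_2$ such that each generator $\ell$ through $y$ satisfies $p_\ell=y \wedge d$ for some $d=d_{y,\ell} \in \F_q d_1+\F_q d_2$. Write $\delta_\ell(y+\tau d)=\sum_j \delta_j(y,d)\tau^j$.

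We claim that, for all $j$ and $y$, the function $\delta_j(y,\cdot)$ on these $q+1$ vectors is induced by a binary form of degree $j$. This holds for $j=0$ since $\delta$ is a function, for $j=1$ since $\delta_1=0$, and for $j \geq q$ by interpolation. Let $2 \leq j \leq q-1$ and use induction.

Let $\phi$ be a form of degree $js+j-1$. On a generator $\ell$, take coordinates $(\alpha_1,\alpha_2)$ with respect to a rational basis with exterior product $p_\ell$. The differential
\[ \frac{\delta_\ell \, \phi \cdot (\alpha_1 \, \mathrm{d}\alpha_2+\alpha_2 \, \mathrm{d}\alpha_1)}{(\alpha_1^s\alpha_2+\alpha_1\alpha_2^s)^{j+1}} \]
has degree 0 and does not depend on that basis. Its poles are rational. Since $j<s-1$, its residue at $y$ is $\sum_{i \leq j} \delta_i(y,d)\phi_{j-i}(y,d)$, where $\phi(y+\tau d)=\sum_i \phi_i(y,d)\tau^i$. These residues add up to zero.

Multiply this relation by $\Theta(p_\ell)$, where $\Theta$ is any form of degree $q-1-j$ on $\bigwedge^2 k^4$, and sum over all $\ell$. A binary form of degree $q-1$ sums to zero over $\PG(1,q)$. So the terms with $i<j$ disappear by the induction hypothesis, and
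\[ \sum_y \phi(y) \sum_{\ell \ni y} \Theta(y \wedge d_{y,\ell}) \, \delta_j(y,d_{y,\ell})=0. \]
Given $y$, let $\lambda_1=\lambda_2=0$ be a rational line that meets $H(3,s)$ only in $y$, and let $\lambda_0$ be a rational linear form with $\lambda_0(y) \neq 0$. We may take $\phi=\lambda_0^m(\lambda_0^{s-1}+\lambda_1^{s-1})(\lambda_0^{s-1}+\lambda_2^{s-1})$ with $m \geq 1$, which vanishes at all rational points of $X$ except $y$. So $\delta_j(y,\cdot)$ is orthogonal to all binary forms of degree $q-1-j$. The functions with this property form a space of dimension $j+1$ that contains the forms of degree $j$. This proves the claim.

By the claim, the forms $\delta_\ell$ with $\ell \ni y$ are the restrictions of one polynomial function on an affine part of $T_y$. Generators meet only in rational points, so the $\delta_\ell$ define a rational section of $\mathcal{O}_Y(s)$. As $Y$ is a complete intersection by Lemma \ref{Y}, this section comes from a form.
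\end{proof}

\medskip \noindent Let $D$ be the divisor of $G$ on $X$, and let $m_y$ be its multiplicity at a point $y$. The rational points of $D$ are the points of $Z$, and the generators in $D$ are the null generators.

\begin{lemma} \label{basic}
\begin{enumerate}
\item[$(1)$] If $y \in Z$, then $m_y \geq 2$, with equality if $y$ lies on a nonnull generator.
\item[$(2)$] A nonnull generator $\ell$ meets $D$ only in points of $Z$, and $\widetilde\ell$ is disjoint from $\widetilde D$.
\item[$(3)$] Every irreducible component of $D$ has multiplicity $1$ or $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The derivative of $G$ along each generator is zero, and the generators through $y$ span $T_y$. So $m_y \geq 2$. On a nonnull generator $\ell$, the form $G$ has $s/2$ double zeros, all in $Z$. This proves (1) and gives $\widetilde D \cdot \widetilde\ell=s-2 \cdot s/2=0$, hence (2). If $y$ is in the support of $\delta$, then $T_y \cap X$ consists of nonnull generators. Every component of $D$ meets this plane section, necessarily in a point where $D$ has multiplicity 2. This proves (3).
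\end{proof}

\begin{lemma} \label{inv}
If $C$ is an irreducible component of $D$ with multiplicity $\mu$, then $\mu\widetilde C$ is invariant. If there are no null generators, then moreover $o(C)=q$ and $E \cdot \widetilde C=\nu \deg C$.
\end{lemma}
\begin{proof}
We may suppose that $C$ is not a generator. Put $n:=\deg C$, $N:=E \cdot \widetilde C$ and $b:=\widetilde Y \cdot \widetilde C \geq 0$. As $\widetilde Y \sim (q^3+1)\Pi-(q+1)E$, we have
\[ N=\nu n-\frac{b}{q+1}, \qquad \mathcal{K} \cdot \widetilde C=(q-2)n+\frac{b}{q+1}. \]
By Lemma \ref{basic}, only null generators contribute to $b$, and
\[ \mu \widetilde C^2+b \leq \widetilde D \cdot \widetilde C \leq sn-2N. \]
Suppose $j:=o(C)<q$. Then Lemma \ref{order} gives
\[ 0 \leq \mu \big( \widetilde C^2+j\,\mathcal{K} \cdot \widetilde C \big) \leq \big( (\mu j-q)(q-2)-2 \big) n+\frac{\mu j-q+1}{q+1}\, b. \]
The right-hand side is negative if $\mu j<q$. So $\mu j \geq q$, which forces $\mu=2$ and $j=q/2$. Hence $\mu\widetilde C$ is invariant in all cases. If there are no null generators, then $b=0$, and the right-hand side is also negative for $\mu j=q$. So then $o(C)=q$.
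\end{proof}

\section{The case where there is a null generator} \label{sec5}

\begin{proposition} \label{null}
If there is a null generator, then the size of the support of $\delta$ is a multiple of $q$.
\end{proposition}
\begin{proof}
Let $\ell$ be a null generator, and suppose it has multiplicity 1 in $D$. By Lemma \ref{inv}, $\Delta:=\widetilde D-\widetilde\ell$ is invariant. Adjunction gives $\ell^2=1-q$, so $\widetilde\ell^{\,2}=-q-s$. Summing over the $s+1$ rational points of $\ell$, we find
\[ \Delta \cdot \widetilde\ell=s-\sum_{y} m_y+q+s=q-2-\sum_{y}(m_y-2). \]
If some $m_y$ exceeds 2, then all generators through $y$ are null by Lemma \ref{basic}, so $m_y \geq q+1$ and $\Delta \cdot \widetilde\ell<0$. This is impossible. So $\Delta \cdot \widetilde\ell=q-2$, which contradicts Lemma \ref{divq} as $q \geq 4$.

Hence all null generators have multiplicity 2. A point $y$ on two of them has $m_y \geq 4$, and then all generators through $y$ are null. So each rational point of $\ell$ lies on either $0$ or $q$ nonnull generators. Each point of the support lies on exactly one generator that meets $\ell$. This generator is nonnull and contains $s/2+1$ points of the support. The claim follows.
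\end{proof}

\section{The case where there is no null generator} \label{sec6}

In this section we suppose that there is no null generator, and we derive a contradiction. By Lemmas \ref{basic} and \ref{inv}, we have $D \cap Y=Z$ and $m_y=2$ for all $y \in Z$. Every component $C$ of $D$ has order $q$ and satisfies $E \cdot \widetilde C=\nu \deg C$.

Suppose that $\widetilde C$ meets $E$ transversally at some point, and move the underlying point of $Z$ to the origin. The corresponding branch of $C$ is not tangent to a generator, so near this point $\widetilde C$ has an equation $w=\psi(u)$ with $\psi(0) \notin \F_q$. Since $o(C)=q$, we have $\psi \in k[[u^q]]$. So the branch is given by
\begin{equation} \label{eq3}
v=cu+O(u^{q+1}), \qquad z=O(u^{q+1}), \qquad c=\psi(0) \notin \F_q.
\end{equation}

\subsection{The curve $D$ is reduced}

\begin{lemma} \label{branches}
There is no component $C$ of $D$ all of whose branches at points of $Z$ are smooth with a rational tangent line.
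\end{lemma}
\begin{proof}
Suppose $C$ is such a component, of degree $n$ and multiplicity $\mu$. It has $\nu n$ branches at points of $Z$. By (\ref{eq3}), each has the form $x=y+ud_0+O(u^{q+1})$ with $y$ and $d_0$ rational. Then
\[ x+F^2x=ud_0+O(u^{q+1}), \qquad Fx+F^2x=u^sd_0+O(u^{s(q+1)}). \]
So $x \wedge Fx \wedge F^2x$ vanishes to order at least $s+q+1$ on each of these branches. By Lemma \ref{Y}, it does not vanish identically on $C$. Its coordinates are forms of degree $s^2+s+1=\nu(s+q+1)$. So all coordinates that are nonzero on $C$ have the same divisor on the normalization of $C$, and the plane $\langle x,Fx,F^2x \rangle$ is constant.

This plane and its image under $F$ both contain $F(C)$, which is not a line. So the plane is rational, and $C$ is a Hermitian curve. Hence $\widetilde C^2=q-q^3$ and
\[ (\widetilde D-\mu\widetilde C) \cdot \widetilde C=s(q+1)-2(q^3+1)-\mu(q-q^3) \equiv -2 \pmod q. \]
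This contradicts Lemmas \ref{divq} and \ref{inv}.
\end{proof}

\begin{corollary} \label{reduced}
The divisor $D$ is reduced.
\end{corollary}
\begin{proof}
Let $C$ be a component of multiplicity 2, and let $y \in C \cap Z$. As $m_y=2$, the curve $C$ is smooth at $y$, and its tangent is the only tangent of $D$ at $y$. This line is rational since $G$ is rational. This contradicts Lemma \ref{branches}.
\end{proof}

\subsection{A form of degree $q/2-1$}

Put $p_{ij}:=x_ix_j^s+x_jx_i^s$, and let $\partial_i$ denote the partial derivative with respect to $x_i$. Since $D$ is reduced and $\widetilde D$ is invariant, there is a polynomial $K(t)=1+K_1t+\cdots+K_{q-1}t^{q-1}$, whose coefficients are forms, such that
\begin{equation} \label{eq4}
G(x+tFx) \equiv K(t)\,G(x) \mod (h,t^q).
\end{equation}

\begin{lemma} \label{A}
There is a rational form $A$ of degree $a$ with the following properties.
\begin{enumerate}
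\item[$(1)$] On $X$ we have $\partial_iG \,\partial_jh+\partial_jG\,\partial_ih=A^2p_{lm}$ whenever $\{i,j,l,m\}=\{0,1,2,3\}$.
\item[$(2)$] $A(x+tFx)^2 \equiv K(t)A(x)^2$ modulo $(h,G,t^q)$.
\item[$(3)$] $A$ has no zero in $Z$, and every point of $Z$ is an ordinary node of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The form $\sum x_i^s\partial_iG$ vanishes on every generator, since $G$ is a square there. Its degree $2s-1$ is less than $q^3+1$, so it vanishes on $X$. By Euler's identity, $\sum x_i\partial_iG=0$. Hence, at each $x \in X$, the gradients of $G$ and $h$ both annihilate $x$ and $Fx$. So (1) holds with $A^2$ replaced by a section $B$ of $\mathcal{O}_X(q-2)$. This section is regular outside the finitely many rational points, and therefore everywhere.

On the affine chart, the partial derivatives of $G|_X$ are
\begin{equation} \label{eq5}
G_u=B\,(v^s+v), \qquad G_v=B\,(u^s+u).
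\end{equation}
From $G_{uu}=G_{vv}=0$ we get $B_u=B_v=0$. So $B$ is a square in the function field of $X$, and hence is the square of a form $A$ of degree $a$. As $B$ is rational, so is $A$. By (\ref{eq5}) and Corollary \ref{reduced}, $A$ does not vanish on any component of $D$.

(2) Differentiating (\ref{eq4}) shows that, modulo $(h,G,t^q)$, the gradient of $G$ at $x+tFx$ is $K(t)$ times its gradient at $x$, plus a multiple of the gradient of $h$. Modulo $t^q$, the substitution $x \mapsto x+tFx$ preserves $X$ and fixes all $\partial_ih$ and all $p_{lm}$. Applying it to (1) gives (2), because $D$ is reduced and the $p_{lm}$ have only finitely many common zeros.

(3) The coefficient of $t^{q-2}$ in (2) gives $K_{q-2}=A^{2s-2}$ on $D$. On a generator through $y \in Z$ we have $G=\prod_{i=1}^{s/2}\lambda_i^2$, and so $K(t) \equiv \prod_i(1+t\lambda_i^{s-1})^2$. At a rational vector representing $y$, this equals $(1+t)^{s-2}$. As $\binom{s-2}{q-2}$ is odd, $A(y) \neq 0$. By (\ref{eq5}) we then have $G_{uv}(y) \neq 0$, so $D$ has two distinct tangents at $y$.
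\end{proof}

\medskip \noindent In particular, the zeros of $A$ on $D$ lie outside $Y$. We call a factor $P$ of $A$ {\em admissible} if
\begin{equation} \label{eq6}
P(x+tFx)^2 \equiv K_P(t)P(x)^2 \mod (h,G,t^q)
\end{equation}
for some polynomial $K_P(t)$ with constant term 1 whose coefficients are forms. The form $A$ itself is admissible. If $P$ is admissible and $\lambda$ is a rational linear factor of $P$, then $P/\lambda$ is admissible, since $\lambda(x+tFx)=(1+t\lambda^{s-1})\lambda(x)$.

\begin{lemma} \label{linear}
Every admissible form $P$ of positive degree has a rational linear factor.
\end{lemma}
\begin{proof}
We proceed in four steps.

\medskip \noindent \textbf{Step 1:} {\em If $\mathcal{S}$ is an irreducible component of the surface $P=0$ and $x \in D \cap \mathcal{S}$, then $L_x \subseteq \mathcal{S}$.}\\
\textsc{Proof.} Consider a branch of $D$ at $x$. As $2\deg P<q$, relation (\ref{eq6}) shows that all coefficients of the polynomial $P(x+tFx)/P(x)$ in $t$ are regular on this branch. This polynomial is the product of the polynomials $P_i(x+tFx)/P_i(x)$, where $P_i$ runs through the irreducible factors of $P$. All of these have constant term 1, so by Gauss's lemma their coefficients are regular too. Hence $P_i(x)=0$ implies that $P_i(x+tFx)=0$ for all $t$.

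\medskip \noindent \textbf{Step 2:} {\em There is an irreducible curve $\Gamma \subseteq X$, not a line, whose tangent lines lie on the surface $P=0$.}\\
\textsc{Proof.} Let $R$ be the reduced curve $P=0$ on $X$. The Hodge index theorem gives $R^2 \leq (\deg R)^2/(q+1) \leq a \deg R$. So $R$ has a component $\Gamma$ with
\[ \Gamma^2 \leq \Gamma \cdot R \leq a \deg \Gamma. \]
As $\Gamma$ misses $Z$, it is neither a generator nor a component of $D$. Let $2^i\mu$, with $\mu$ odd, be its multiplicity in the divisor of $P$.

Let $f$ be a local equation of $\Gamma$ on the affine chart, and write
\[ f(u+t\alpha_1,v+t\alpha_2)=\sum_j f^{(j)}(\alpha)t^j, \]
where $f^{(j)}$ is a binary form of degree $j$. Modulo $t^q$, this is the restriction of $f$ to the tangent line of $X$ with direction $\alpha$. The vector $\tau:=(f_v,f_u)$ is tangent to $\Gamma$. Let $\epsilon$ be the least $j<q$ for which $f^{(j)}(\tau)$ is not identically zero on $\Gamma$, and put $\epsilon:=q$ if there is none. If, say, $u$ is separating on $\Gamma$, then $\epsilon$ is the least $j \geq 2$ for which the $j$-th Hasse derivative of $v$ with respect to $u$ is nonzero on $\Gamma$, again cut off at $q$. So $\epsilon \geq 2$ is a power of 2.

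If $2^i\epsilon \geq q/2$, then a general tangent line of $\Gamma$ meets the surface $P=0$ with multiplicity at least $q/2>\deg P$, and we are done. So suppose $2^i\epsilon \leq q/4$, and put $e:=2^{i+1}$. Then $e\epsilon \leq q/2$ and $e \leq q/4$. By adjunction, $\tau$ is a section on $\Gamma$ of the tangent bundle of $X$ twisted by $\Gamma+(q-3)\Pi$. So the leading coefficient $f^{(\epsilon)}(\tau)$ is a nonzero section on $\Gamma$ of the class $\Gamma+\epsilon(\Gamma+(q-3)\Pi)$. Let $g$ be a local equation of $R-\Gamma$. Then $J:=g^\epsilon f^{(\epsilon)}(\tau)$ is a nonzero section of a line bundle on $\Gamma$ of degree
\begin{equation} \label{eq7}
\Gamma^2+\epsilon \big( \Gamma \cdot R+(q-3)\deg\Gamma \big) \leq \big( a+\epsilon(a+q-3) \big) \deg\Gamma.
\end{equation}

We show that $G$ divides $J^e$ on $\Gamma$. A point of $\Gamma \cap D$ lies outside $Y$, so it is in the affine chart and the vector $\xi:=(u^s+u,v^s+v)$ is nonzero there. Let $O$ be the local ring of $D$ at this point. For a function $\varphi$ that is regular at this point and is not a zero divisor in $O$, put
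\[ [\varphi]:=\varphi\big((u,v)+tg\xi\big)/\varphi(u,v) \mod t^q. \]
This is multiplicative in $\varphi$. Let $U$ be the group of the elements of $O[t]/(t^q)$ with constant term 1. After a change of the parameter $t$, relation (\ref{eq6}) gives $[P]^2 \in U$. We also have $[\varphi] \in U$ if $\varphi$ divides $g$, which includes the units. So $[f]^{e\mu} \in U$. As $\mu$ is odd and $[f]^q=1$, it follows that $[f]^e \in U$. Comparing the coefficients of $t^e$ and $t^{e\epsilon}$, we see that
\[ \big( g f^{(1)}(\xi) \big)^e, \ \big( g^\epsilon f^{(\epsilon)}(\xi) \big)^e \ \in \ (f,G). \]
Now $\det(\tau,\xi)=f^{(1)}(\xi)$. So $\tau$ is a multiple of $\xi$ modulo $f^{(1)}(\xi)$, and $J$ lies in the ideal generated by $gf^{(1)}(\xi)$ and $g^\epsilon f^{(\epsilon)}(\xi)$. Hence $J^e \in (f,G)$, as claimed.

Since $\Gamma \cdot D=s\deg\Gamma$, we obtain from (\ref{eq7}) that
\[ s \leq ea+e\epsilon(a+q-3)<\frac{q^2}{8}+\frac{3q^2}{4}, \]
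a contradiction.

\medskip \noindent \textbf{Step 3:} {\em The surface $\mathcal{S}$ swept out by the tangent lines of $\Gamma$ is a plane.}\\
\textsc{Proof.} By Step 2, $\mathcal{S}$ is a component of $P=0$. Suppose it is not a plane. The tangent lines form an irreducible curve $\Lambda$ on the Klein quadric. The map from the total space of this family of lines to $\mathcal{S}$ is separable, since otherwise the Pl\"ucker point would have derivative zero along $\Lambda$. If this map had degree at least 2, a general line of the family would meet infinitely many others, and hence all of them. The lines would then be coplanar or concurrent. The first is excluded, and in the second case the degree is 1. So the map is birational, and $\deg\Lambda=\deg\mathcal{S}<q$.

The form $\beta$ induces a nondegenerate pairing $\hat\beta$ on $\bigwedge^2k^4$, by taking $2 \times 2$ determinants. Every line $n$ tangent to $X$ satisfies $\hat\beta(n,n)=0$. So, for a smooth point $n_0$ of $\Lambda$, the linear form $\hat\beta(\cdot,n_0)$ vanishes on $\Lambda$ to order at least $q$ at $n_0$, and thus vanishes on all of $\Lambda$. Hence the vector space $W$ spanned by $\Lambda$ satisfies $\hat\beta(W,W)=0$, and $\dim W \leq 3$. As $\Lambda$ is not a pencil of lines, $\dim W=3$ and $W=\{n : \hat\beta(n,W)=0\}$. From $\hat\beta(Fn',n)=\hat\beta(n,n')^q$ we see that $W$ is rational.

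Every rational point and every rational plane is incident with a hyperbolic line $n$ of $H(3,s)$, and $\hat\beta(n,n) \neq 0$ for such a line. So the plane $W$ does not lie on the Klein quadric, and $\Lambda$ is an irreducible conic defined over $\F_s$. Thus $\mathcal{S}$ is a smooth quadric whose two reguli are preserved by $F$. Take $x \in D \cap \mathcal{S}$. By Step 1, $L_x$ and $F(L_x)$ belong to the same regulus. Both contain $Fx$, so they coincide. As $x \notin Y$, this contradicts Lemma \ref{Y}.

\medskip \noindent \textbf{Step 4:} {\em The plane $\mathcal{S}$ is rational.}\\
\textsc{Proof.} Take $x \in D \cap \mathcal{S}$. By Step 1, all $F^jx$ lie in $D \cap \mathcal{S}$. By Lemma \ref{Y}, we get $\mathcal{S}=\langle x,Fx,F^2x \rangle=\langle Fx,F^2x,F^3x \rangle=F(\mathcal{S})$.
\end{proof}

\begin{lemma} \label{power}
Up to a constant factor, $A=\lambda^a$, where $\lambda=0$ is a rational nontangent plane.
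\end{lemma}
\begin{proof}
By Lemma \ref{linear}, $A=\lambda_1 \cdots \lambda_a$ for certain rational linear forms $\lambda_i$. So
\[ K(t)=\prod_i(1+t\lambda_i^{s-1})^2 \quad \mbox{on } D. \]
The plane $\lambda_1=0$ misses $Z$. It therefore contains no generator, and meets $X$ in a Hermitian curve $C_0$. By Lemma \ref{divq}, the divisor of $G$ on $C_0$ is divisible by $q$. The Hermitian curve is maximal over $\F_s$, so its Jacobian is supersingular and has no points of order 2 (see \cite{HKT}). Hence $G$ is a $q$-th power on $C_0$, and (\ref{eq4}) gives $K(t)=1$ on $C_0$.

Take $x \in D \cap C_0$. Comparing the two expressions for $K(t)$, we find that $\lambda_i(x)=0$ for all $i$. So every plane $\lambda_i=0$ contains $x$, $Fx$ and $F^2x$. By Lemma \ref{Y}, these planes coincide.
\end{proof}

\subsection{The final contradiction}

\begin{lemma} \label{singular}
After adding a rational multiple of $h$ to $G$, we may suppose that all $\partial_iG$ vanish on $Z$.
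\end{lemma}
\begin{proof}
For $x \in D \setminus Z$, both $G$ and $h$ vanish to order at least $q$ at $x$ along $L_x$, and $h$ vanishes to order exactly $q$ by (\ref{eq1}). Let $M(x)$ be the value of $G/h$ at $x$ along this line, that is, the coefficient of $t^q$ in $G(x+tFx)$ divided by $h_1(x)$. Then $M$ is a section of $\mathcal{O}(s-q-1)$ on $D \setminus Z$, defined over $\F_s$.

Move $y \in Z$ to the origin. The linear part of the polynomial $G(1,u,v,z)$ is $\gamma z$ for some $\gamma$, so $G_1:=G+\gamma h$ has no constant or linear terms. Consider one of the two branches (\ref{eq3}) of $D$ at $y$, with $d$ as in (\ref{eq2}). Write $G_1(x+td)=t^q\Phi(t)$ with $\Phi \in k[[u]][t]$. By (\ref{eq2}), $x \equiv y+ud$ modulo $u^s$. So $t^q\Phi(t)$ is divisible by $(t+u)^2$ modulo $u^s$. Hence $\Phi(u)$ and $\Phi'(u)$ are $O(u^{s-q})$, and Taylor's formula gives $\Phi(0)=O(u^2)$. The coefficient of $t^q$ in $h(x+td)$ is $\beta(x,d)=(c+c^q)u+O(u^2)$, with $c+c^q \neq 0$. Therefore $M=\gamma+O(u)$ on both branches.

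As $y$ is an ordinary node, $M$ is regular at $y$, with value $\gamma$. Since $D$ is a complete intersection, $M$ is the restriction of a rational form. The form $G+Mh$ has the required property.
\end{proof}

\begin{proposition} \label{nonull}
Every nonzero split function has a null generator.
\end{proposition}
\begin{proof}
We keep the assumptions of this section and take $G$ as in Lemma \ref{singular}. By Lemma \ref{power}, we can choose rational coordinates in which $h=\sum x_i^{q+1}$, $h_1=\sum x_i^{q^3+1}$ and $\lambda=x_0$. After rescaling $G$, Lemma \ref{A}(1) gives
\[ x_j^q\,\partial_0G+x_0^q\,\partial_jG=x_0^{q-2}p_{lm} \quad \mbox{on } X, \qquad \{j,l,m\}=\{1,2,3\}. \]
So $\partial_0G=x_0^{q-2}\rho$ on $X$ for a rational form $\rho$ of degree $\nu$. As $x_0$ has no zero in $Z$, the form $\rho$ vanishes on $Z$. On the Hermitian curve $C_0:x_0=0$ we have $\rho\, x_j^q=p_{lm}$. Expanding the $3 \times 3$ determinant $\det(x,Fx,F^2x)$ along its last and along its first column gives
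\[ \rho\, h_1^q=\rho^s h_1 \quad \mbox{on } C_0. \]

Let $C$ be a component of $D$, and take $x \in C \cap C_0$. As $x \notin Y$, both $h_1(x)$ and $\rho(x)$ are nonzero. The last identity then shows that $\kappa:=\rho(x)^{q+1}/h_1(x)$ belongs to $\F_q^\ast$. The curve $C$ has $\nu \deg C$ branches at points of $Z$, and $\rho$ vanishes on each of them. So $\rho$ has simple zeros there and no other zeros on $C$. Also, $h_1$ has zeros of order $q+1$ on these branches and no others. It follows that
\[ \rho^{q+1}=\kappa h_1 \quad \mbox{on } C. \]

Now move a point of $C \cap Z$ to the origin of the affine chart of Section \ref{sec3}, and let $l(u,v)$ be the linear part of $\rho|_X$ there. It is rational. The tangent direction of any branch of $C$ at the origin is a zero of
\[ l(u,v)^{q+1}+\kappa(uv^q+u^qv). \]
This is a binary Hermitian form over $\F_s$. It is nonzero, since its two terms have different ranks. All zeros in $\PG(1,k)$ of a nonzero binary Hermitian form are rational. So all branches of $C$ at points of $Z$ are smooth with a rational tangent line. This contradicts Lemma \ref{branches}.
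\end{proof}

\medskip \noindent Propositions \ref{null} and \ref{nonull} together give the following, which is trivial for the zero function.

\begin{theorem} \label{local}
If $q \geq 4$ is even, then the size of the support of every split function on $H(3,q^2)$ is a multiple of $q$.
\end{theorem}

\section{The nonexistence of hyperovals} \label{sec7}

\begin{theorem} \label{main}
Let $n \geq 5$ and let $q$ be a prime power. If $q>2$, then $H(n,q^2)$ has no hyperoval. Consequently, $H(n,q^2)$ has a hyperoval if and only if $n=5$ and $q=2$.
\end{theorem}
\begin{proof}
Let $\mathcal{H}$ be a hyperoval of $H(n,q^2)$, and put $s=q^2$. A singular plane through a point of $\mathcal{H}$ meets $\mathcal{H}$ in a hyperoval of that plane, so $q$ is even. Also, if $5 \leq m \leq n$, then a subspace $H(m,s)$ through a point of $\mathcal{H}$ meets $\mathcal{H}$ in a hyperoval of that subspace. By \cite{Pas}, $H(5,4)$ has hyperovals and $H(6,4)$ has none, which settles the case $q=2$. It remains to exclude the case where $n=5$ and $q \geq 4$ is even.

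Let $\langle x \rangle$ be a point of $H(5,s)$ outside $\mathcal{H}$. For an isotropic vector $y$ of $x^\perp/\langle x \rangle$, let $\delta(y)$ be the sum of all $c \in \F_s$ for which $\langle y+cx \rangle \in \mathcal{H}$. Every singular plane through $x$ either misses $\mathcal{H}$ or meets it in a hyperoval. So, by Lemma \ref{plane}, $\delta$ is a split function on the residue $H(3,s)$ of $x$. Its support consists of the lines through $x$ that meet $\mathcal{H}$. Theorem \ref{local} therefore gives
\[ |x^\perp \cap \mathcal{H}| \equiv 0 \pmod{2q} \qquad (x \notin \mathcal{H}). \]
Each line through a point $x \in \mathcal{H}$ contains exactly one further point of $\mathcal{H}$, so
\[ |x^\perp \cap \mathcal{H}|=1+(q^2+1)(q^3+1) \equiv 2 \pmod{2q} \qquad (x \in \mathcal{H}). \]
Let $L$ be a line of $H(5,s)$. Every point is collinear with one or with all points of $L$, so
\[ \sum_{x \in L}|x^\perp \cap \mathcal{H}|=|\mathcal{H}|+s\,|L^\perp \cap \mathcal{H}|. \]
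Hence $|\mathcal{H}| \equiv 2\,|L \cap \mathcal{H}| \pmod{2q}$ for every line $L$. A singular plane that meets $\mathcal{H}$ contains both secant and external lines. So $4 \equiv 0 \pmod{2q}$, which is impossible for $q \geq 4$.
\end{proof}

\medskip \noindent In terms of locally polar graphs, the result reads as follows.

\begin{corollary}
If $n \geq 5$ and $q>2$, then no nonempty induced subgraph of the collinearity graph of $H(n,q^2)$ is locally isomorphic to the collinearity graph of $H(n-2,q^2)$.
\end{corollary}
\begin{proof}
Let $x$ be a vertex of such a subgraph. Two neighbours of $x$ on the same line through $x$ would have the same closed neighbourhood in the local graph at $x$, and this does not occur in $H(n-2,q^2)$. The number of neighbours of $x$ equals the number of lines through $x$, so each of these lines contains exactly one neighbour. The vertex set is thus a hyperoval, contrary to Theorem \ref{main}.
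\end{proof}

\end{document}
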